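# Approximation Schemes for Bin Packing with Chance Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs with independent random sizes must be packed into the fewest unit bins so that each bin overflows with probability at most $p$. For Gaussian jobs, where the best known ratio was 2, we give an asymptotic polynomial-time approximation scheme that relaxes neither the capacity nor $p$. For arbitrary distributions and arbitrarily small $p$, we pack into at most the optimal number of bins, with capacity $1+\varepsilon$ and overflow probability $p^{1-\varepsilon}$. Both relaxations are necessary, and without either the problem is as hard to approximate as graph colouring. For small jobs we also give a near-optimal online algorithm.

## 1. Introduction

Jobs $j\in[n]$ have independent random sizes $X_j$. For any quantity indexed by jobs, we write $X(S)=\sum_{j\in S}X_j$. Given $0<p\le 1/2$, a set $S$ is *feasible* if
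$$\Pr[X(S)>1]\le p .$$
We assume that single jobs are feasible. OPT is the least number of feasible sets that partition the jobs. It always refers to this unrelaxed problem.

For Gaussian sizes, feasibility reads
$$a(S)+\sqrt{b(S)}\le 1, \tag{1}$$
where $a_j\ge0$ is the mean and $b_j\ge 0$ is the variance times the squared standard normal $(1-p)$-quantile. Cohen, Keller, Mirrokni and Zadimoghaddam [1] use (1) to model overcommitment in cloud computing. They show that it also describes the distributionally robust problem with known means and variances, and the Hoeffding approximation for bounded sizes. Following them, we call bin packing under (1), with rational input $(a_j,b_j)$, *submodular bin packing* (SMBP).

### Previous results

To our knowledge, the best guarantees were as follows.

- **SMBP.** Breitgand and Epstein [2] obtained ratio 2 offline and $2+\varepsilon$ online. Cohen et al. [1] obtained asymptotic ratios 2 offline and $9/4$ for First-Fit, and an online ratio tending to $4/3$ for small jobs. They point out [1, §6.1] that the classical approximation schemes do not extend, because the jobs are not totally ordered.
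- **Other special distributions.** For scaled Bernoulli sizes, Kleinberg, Rabani and Tardos [3] obtained asymptotic ratio $O(\sqrt{\log p^{-1}/\log\log p^{-1}})$. They obtained $O(1/\varepsilon)$ with either capacity $1+\varepsilon$ or overflow probability $p^{1-\varepsilon}$. Goel and Indyk [4] gave schemes for Poisson and exponential sizes, and a quasi-polynomial scheme with relaxed constraints for Bernoulli sizes.
- **Arbitrary discrete distributions.** Li and Yuan [5] proved that, for fixed $\varepsilon>0$, one can in polynomial time pack into at most OPT bins with capacity $1+\varepsilon$ and overflow probability $p+\varepsilon$. For constant $p$, they also obtain $3\,\mathrm{OPT}$ bins with capacity $1+\varepsilon$ and overflow probability $p$. These results do not cover the rare-overflow regime $p\to0$.

### New results

**Theorem 1 (Gaussian jobs, no relaxation).** For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm packs any SMBP instance into at most $(1+\varepsilon)\mathrm{OPT}+1$ bins, each satisfying (1) exactly.

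Outside SMBP, sizes are nonnegative. In statements about running time, each distribution is a finite list of rational values and probabilities, and $p$ is part of the input. In particular, $p$ may be exponentially small.

**Theorem 2 (arbitrary distributions, arbitrary $p$).** For every fixed $\varepsilon>0$, a polynomial-time algorithm packs the jobs into at most OPT bins, each satisfying $\Pr[X(S)>1+\varepsilon]\le p^{1-\varepsilon}$.

**Theorem 3 (online, small jobs).** Let $\varepsilon\le1/60$, and let the $X_j$ have arbitrary distributions on $[0,\varepsilon^3]$.

(a) An online algorithm uses at most $\mathrm{OPT}+2/\varepsilon$ bins, each satisfying $\Pr[X(S)>1+10\varepsilon]\le p$.

(b) If $\varepsilon^3\ln(1/p)\le 1/10$, an online algorithm uses at most $(1+30\varepsilon)\mathrm{OPT}+2/\varepsilon$ bins, all feasible with no relaxation.

**Theorem 4 (limits).** Unless P = NP, no polynomial-time algorithm achieves any of the following. Here $\delta>0$ is any constant, $\alpha>1$ is an absolute constant, and $\varepsilon_0=1/400$.

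(a) For SMBP, $\mathrm{OPT}+O(\mathrm{OPT}^{1-\delta})$ feasible bins.

(b) For arbitrary distributions, $n^{1-\delta}\,\mathrm{OPT}$ feasible bins.

(c) For arbitrary distributions, $\alpha\,\mathrm{OPT}+O(1)$ bins with $\Pr[X(S)>1]\le p^{1-\varepsilon_0}$.

(d) For arbitrary distributions, $\alpha\,\mathrm{OPT}+O(1)$ bins with $\Pr[X(S)>1+\varepsilon_0]\le 2p$.

Thus the additive guarantees known for ordinary bin packing [6] are impossible for SMBP, Theorem 1 does not extend to all distributions, and Theorem 2 needs both relaxations.

### The idea behind Theorem 1

Consider jobs with $2a_j+\sqrt{2b_j}=1$. By strict concavity, two of them share a bin only if they are identical, so rounding parameters upward can double OPT. With three copies each of many such jobs, the standard configuration LP pays $3/2$ bins per triple, while OPT pays 2. Both standard tools therefore fail.

We sample bins from a strengthened LP. The sample may miss a constant fraction of the jobs and repeat others. We keep only the *slots* of the sampled bins and rematch jobs to slots.

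Each job is a line and each slot is a point, so a violation of Hall's condition is described by a concave curve. A coarse sketch of the curve has low entropy, which lets concentration control all jobs that the sketch detects. By concavity, an undetected job matters only within a short stretch of the curve. There, the strengthened LP makes repetitions rare.

Several ingredients are borrowed. Linearizing the square root is standard in mean–risk optimization. Sorting by variance-to-mean ratio appears in [2, 7], and grouping similar jobs in [1]. Slots and gluing are familiar from ordinary bin packing [8]. We also use Sherali–Adams-type local distributions, an energy-increment argument, and Raghavan's pessimistic estimators. Sections 3 and 4 use effective bandwidths (see [3]), Cramér's change of measure, and iterative relaxation [9].

## 2. Proof of Theorem 1

Assume that $1/\varepsilon$ is an integer. Put
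$$w_j=a_j+b_j,\qquad f_j(t)=a_j+tb_j,\qquad f_S=\sum_{j\in S}f_j .$$
Jobs with $w_j=0$ can join any bin, so we ignore them. We use two properties of (1).

**(W)** If $w(S)\le1/3$, then $S$ is feasible. If $S$ is feasible, then $w(S)\le1$.

This holds because $1/3+\sqrt{1/3}<1$, and $b\le\sqrt b$ for $b\le 1$.

**(T)** For every feasible $C$, we can compute a rational $t_C>0$ such that every set $S$ with $f_S(t_C)\le f_C(t_C)$ is feasible.

To prove (T), let $z=1-a(C)$, so that $b(C)\le z^2$. If $z>0$, take $t_C=1/(2z)$. Since $\sqrt b\le b/(2z)+z/2$,
$$a(S)+\sqrt{b(S)}\le f_C(t_C)+z/2\le1 .$$
If $z=0$, then $b(C)=0$. In that case take $t_C$ so large that $t_Cb_j>1$ whenever $b_j>0$.

### 2.1 Gluing small jobs

Call $j$ *small* if $w_j<\varepsilon/6$. List the small jobs by nonincreasing $b_j/w_j$. Cut the list into consecutive groups of weight in $[\varepsilon/6,\varepsilon/3)$, allowing the last group to be lighter. Replace each group by one job whose parameters are the group's sums.

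By (W), feasible sets of the new instance have at most $k=6/\varepsilon+1$ jobs.

**Lemma 5.** The new optimum is at most $(1+\varepsilon)\mathrm{OPT}+1$.

*Proof.* Take an optimal packing, and order its bins so that their parameters from (T) satisfy $t_1\le t_2\le\cdots$. Measure the load of bin $i$ using the sizes $f_j(t_i)$. Temporarily regard small jobs as divisible. For $t\le t'$, the ratio $f_j(t')/f_j(t)$ is nonincreasing along the list.

Replace the small content of bin 1 by the prefix of the list having the same $t_1$-load. Compensate each bin that gives up part of this prefix with material released by bin 1, of equal $t_1$-load. The released material lies later in the list, so no bin's own load increases.

Repeat with bin 2 and the rest of the list, and so on. In the end each bin holds a consecutive stretch of the list. Fewer than OPT groups are therefore split between bins.

Remove the split groups. By (T), all bins are now feasible. By (W), the removed groups can be packed $1/\varepsilon$ to a bin. ∎

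It remains to prove the following.

**Proposition 6.** Fix positive integers $k$ and $1/\eta$. If all feasible sets of an $n$-job SMBP instance have at most $k$ jobs, then a packing into $\mathrm{OPT}+4\eta n$ bins can be found in deterministic polynomial time.

Such an instance has $n\le k\,\mathrm{OPT}$. Applying the proposition to the glued instance with $\eta=\varepsilon/(4k)$ gives at most
$$(1+\varepsilon)\big((1+\varepsilon)\mathrm{OPT}+1\big)\le(1+4\varepsilon)\mathrm{OPT}+1$$
bins. Rescaling $\varepsilon$ then proves Theorem 1.

### 2.2 The linear program

Choose an integer $R\ge3$ with $R/\ln R\ge 8k^2/\eta^4$, and put $K=2kR^{1/\eta}/\eta$. If $n<R^{1/\eta}$, solve the instance by enumeration. Assume otherwise.

A *configuration* is a nonempty feasible set. A *local packing* of $U\subseteq[n]$ is a family of pairwise disjoint configurations that covers $U$ and whose members all meet $U$.

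The LP has a variable $x_C\ge0$ for each configuration. For each $U$ with $1\le|U|\le K$, it also has a probability distribution $y_U$ on the local packings of $U$. It minimizes $\sum_Cx_C$ subject to
$$\Pr_{P\sim y_U}[C\in P]=x_C\qquad\text{whenever }C\cap U\neq\emptyset .$$

The LP has size $n^{O(kK)}$. Every packing gives a solution, so an optimal solution has $\sum_C x_C\le\mathrm{OPT}\le n$. Taking $U=\{j\}$ shows that $\sum_{C\ni j}x_C=1$.

### 2.3 Sampling at two scales

Order the configurations with $x_C>0$ by nondecreasing $t_C$. The *position* of $C$ is the total $x$-mass preceding it. The *level-$r$ cells* are the classes of configurations with equal $\lfloor \text{position}/R^r\rfloor$. These partitions are nested, and a level-$r$ cell has mass at most $R^r+1\le 2R^r$. Put
$$\pi_j(I)=\sum_{C\in I,\ C\ni j}x_C,\qquad \Phi_r=\sum_{I\text{ of level }r}\ \sum_j\pi_j(I)^2 .$$
Then $0\le\Phi_0\le\Phi_1\le\dots\le n$. Hence some $r<1/\eta$ has $\Phi_{r+1}-\Phi_r\le\eta n$.

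Fix this $r$ and put $W=R^r$. Call the level-$r$ cells *windows* and the level-$(r+1)$ cells *blocks*.

For a window $I$, let $U_I=\{j:\pi_j(I)\ge\eta\}$. Then $|U_I|\le2kW/\eta\le K$. Select a family $\mathcal F$ of configurations by the following mutually independent *draws*.

- For each window $I$ with $U_I\ne\emptyset$, draw $P\sim y_{U_I}$ and select the members of $P\cap I$.
- For each window $I$ and each $C\in I$ disjoint from $U_I$, select $C$ with probability $x_C$.

Every $C$ is selected with probability $x_C$.

A *slot* is a pair $(C,j)$ with $j\in C\in\mathcal F$, and $j$ is its *owner*. Let $N_j$ be the number of slots owned by $j$, so that $\mathbb E N_j=1$. One draw creates at most $M=2k^2W/\eta$ slots.

Let Col count the unordered pairs of slots that have the same owner and lie in the same block. To bound it, consider distinct configurations $C,C'$ containing $j$. If they lie in one window $I$ and both meet $U_I$, they are never both selected. This applies in particular when $j\in U_I$. In all other cases they are selected independently. Therefore
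$$\mathbb E\,\mathrm{Col}\le\tfrac12(\Phi_{r+1}-\Phi_r)+\tfrac12\sum_{\text{windows }I}\ \sum_{j\notin U_I}\pi_j(I)^2\le\eta n. \tag{2}$$

### 2.4 Rematching

Job $i$ *fits* slot $(C,j)$ if $f_i(t_C)\le f_j(t_C)$. Compute a maximum matching between jobs and the slots they fit. For each $C\in\mathcal F$, the jobs matched to its slots form a feasible bin, by (T). Give each unmatched job its own bin.

To bound the number of unmatched jobs, record the smallest $t_C$ in each block. Let $\theta_1<\dots<\theta_s$ be the distinct recorded values. Then
$$s\le\lceil n/(RW)\rceil\le 2n/(RW)\le n.$$

Number the jobs so that $b_1\ge\dots\ge b_n$. A *chain* is a sequence of jobs $i_1\le\dots\le i_s$ such that the polygonal line through the points $(\theta_\ell,f_{i_\ell}(\theta_\ell))$ is concave. Its *test set* is
$$D=\{j: f_j(\theta_\ell)<f_{i_\ell}(\theta_\ell)\text{ for some }\ell\}.$$

Let $\mathcal D$ be the list consisting of one test set per chain, together with $[n]$. Then $|\mathcal D|\le\binom{n+s}{s}\le(2en/s)^s$. Since $RW\le R^{1/\eta}$,
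$$\ln|\mathcal D|\le\frac{2n}{RW}\ln(eRW)\le\frac{4n\ln R}{\eta RW}. \tag{3}$$

**Lemma 7.** For every outcome of the draws, the number of bins used is at most
$$A+\max_{D\in\mathcal D}\big(N(D)-|D|\big),\qquad\text{where } A=|\mathcal F|+n-N([n])+\mathrm{Col}.$$

*Proof.* For a set $Z$ of slots, let $\Gamma(Z)$ be the set of jobs fitting some slot of $Z$. By the deficiency form of Hall's theorem, the matching has size $N([n])-\max_Z(|Z|-|\Gamma(Z)|)$. It therefore suffices to find, for each $Z$, some $D\in\mathcal D$ with
$$|Z|-|\Gamma(Z)|\le N(D)-|D|+\mathrm{Col}. \tag{4}$$

If $\Gamma(Z)=[n]$, take $D=[n]$. Otherwise define the concave function
$$g(t)=\min_{i\notin\Gamma(Z)}f_i(t).$$
No job outside $\Gamma(Z)$ fits a slot of $Z$, so
$$f_j(t_C)<g(t_C)\quad\text{for all }(C,j)\in Z. \tag{5}$$

Let $i_\ell$ be the least index attaining the minimum at $\theta_\ell$. If $i_{\ell+1}<i_\ell$, then line $i_{\ell+1}$ is at least as steep as line $i_\ell$ and is no higher at $\theta_{\ell+1}$. It would then also attain the minimum at $\theta_\ell$, a contradiction. So $(i_\ell)$ is a chain. Its test set is
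$$D=\{j:f_j(\theta_\ell)<g(\theta_\ell)\text{ for some }\ell\}\subseteq\Gamma(Z).$$

At most $N(D)$ slots of $Z$ have an owner in $D$. Suppose that $j\notin D$ owns slots $(C,j),(C',j)\in Z$ in different blocks, with $C$ earlier. The recorded value $\theta_\ell$ of the block of $C'$ lies in $[t_C,t_{C'}]$. By (5) and the concavity of $g-f_j$, we get $f_j(\theta_\ell)<g(\theta_\ell)$. This contradicts $j\notin D$.

Thus, if $j\notin D$ owns $z_j\ge1$ slots of $Z$, they all lie in one block. Such a job belongs to $\Gamma(Z)\setminus D$, since it fits its own slots. Using $z_j\le1+\binom{z_j}2$, we obtain
$$|Z|\le N(D)+|\Gamma(Z)|-|D|+\mathrm{Col},$$
which is (4). ∎

### 2.5 Choosing the draws

Fix the draws one at a time. Let $\mathbb E'$ denote expectation conditional on the draws fixed so far. Let $\nu$ be the expected number of slots created by the remaining draws. With $\lambda=\eta/M$, define
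$$\Psi=\mathbb E'A+\frac1\lambda\ln\sum_{D\in\mathcal D}e^{\lambda(\mathbb E'N(D)-|D|)}+\eta\nu .$$

Initially $\mathbb EN(D)=|D|$ and $\nu=n$. By (2), (3) and the choice of $R$, the initial value satisfies
$$\Psi\le\mathrm{OPT}+\eta n+\frac{8k^2\ln R}{\eta^3R}\,n+\eta n\le\mathrm{OPT}+3\eta n .$$
When all draws are fixed, $\Psi$ bounds the number of bins, by Lemma 7.

Suppose the next draw creates $V$ slots, of which $V_D$ have an owner in $D$. We have $0\le \lambda V_D\le\lambda V\le\eta$, and $e^z\le1+z+z^2$ on $[0,1]$. Hence
$$\mathbb E\,e^{\lambda(V_D-\mathbb EV_D)}\le e^{\lambda\eta\,\mathbb EV}.$$
By Jensen's inequality, the middle term of $\Psi$ rises by at most $\eta\,\mathbb EV$ in expectation. The last term falls by exactly that amount, and the first is unchanged in expectation. So one of the polynomially many outcomes of the draw does not increase $\Psi$.

It remains to evaluate $\Psi$. The quantities $\mathbb E'A$, $\mathbb E'N_j$ and $\nu$ involve only selection probabilities of single configurations and pairs, which are explicit.

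For the sum over $\mathcal D$, fix a chain and a job $j$. By concavity, the indices $\ell$ with $f_j(\theta_\ell)<f_{i_\ell}(\theta_\ell)$ form an interval. Let $D_\ell$ be the set of jobs whose interval starts at $\ell$. Then $D$ is the disjoint union of the $D_\ell$, and $D_\ell$ depends only on $(\ell,i_{\ell-1},i_\ell)$.

Each chain's term is therefore a product of factors depending on consecutive pairs. Being a chain is a condition on consecutive pairs and triples. So dynamic programming over the states $(\ell,i_{\ell-1},i_\ell)$ computes the sum.

All terms are positive, so $\Psi$ can be evaluated to any inverse-polynomial accuracy in polynomial time. Choose the accuracy so that the errors over all draws total at most $\eta n$. This proves Proposition 6 and Theorem 1. ∎

**Remark.** Only (W) and (T) were used. The square root can thus be replaced by any fixed continuous, strictly increasing, concave $\varphi$ with $\varphi(0)=0$ and $\varphi(1)=1$, provided feasibility and a rational $t_C$ can be computed in polynomial time. The constant $1/3$ changes, and when $b(C)>0$ any supergradient of $\varphi$ at $b(C)$ serves as $t_C$.

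## 3. Small jobs and the proof of Theorem 3

Let $\varepsilon\le1/60$ and $L=\ln(1/p)$. For independent $Y_j\in[0,\varepsilon^3]$ and $\tau>0$, define
$$\beta_j(\tau)=\frac\tau L\ln\mathbb E\,e^{LY_j/\tau},\qquad\beta_T=\sum_{j\in T}\beta_j .$$
Each $\beta_j$ is nonincreasing, and $\mathbb EY_j\le\beta_j\le\varepsilon^3$. Markov's inequality gives
$$\Pr[Y(T)\ge\beta_T(\tau)+u\tau]\le p^u. \tag{6}$$
The following converse loses only a small amount of capacity, uniformly in $p$.

**Lemma 8.** Let $0\le y\le2$ and $0<u\le1$. If $\Pr[Y(T)>y]<(1-3\varepsilon)p^u$, then some positive integer multiple $\tau$ of $\varepsilon$ satisfies
$$\beta_T(\tau)+u\tau\le y+3\varepsilon.$$

*Proof.* Write $Y=Y(T)$ and $\Lambda(\lambda)=\ln\mathbb Ee^{\lambda Y}$. Under the law $\Pr_\lambda$ with density $e^{\lambda Y-\Lambda(\lambda)}$, the summands remain independent. So $Y$ has mean $\mu=\Lambda'(\lambda)$ and variance at most $\varepsilon^3\mu$. If $\mu\ge y+\varepsilon$, Chebyshev's inequality gives
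$$\Pr\nolimits_\lambda[\,|Y-\mu|\ge\mu-y\,]\le\frac{\varepsilon^3\mu}{(\mu-y)^2}\le\varepsilon(y+\varepsilon)\le3\varepsilon .$$
The hypothesis therefore forces $\Lambda'(0)<y+\varepsilon$.

If $\Lambda'<y+\varepsilon$ everywhere, then $\beta_T\le y+\varepsilon$ and $\tau=\varepsilon$ works. Otherwise choose $\lambda>0$ with $\Lambda'(\lambda)=y+\varepsilon$. Then
$$(1-3\varepsilon)p^u>\Pr[y<Y<y+2\varepsilon]\ge(1-3\varepsilon)e^{\Lambda(\lambda)-\lambda(y+2\varepsilon)} .$$
So $\tau=L/\lambda$ satisfies $\beta_T(\tau)+u\tau<y+2\varepsilon$. Round $\tau$ up to a multiple of $\varepsilon$. ∎

*Proof of Theorem 3.* Take $Y_j=X_j$, $u=1-5\varepsilon$ and $c_\tau=1+4\varepsilon-u\tau$. The *classes* are the positive multiples $\tau$ of $\varepsilon$ with $c_\tau>0$. They satisfy $\tau<64/55$, so there are at most $2/\varepsilon$ of them.

Give job $j$ the weight $\omega_j=\min_\tau\beta_j(\tau)/c_\tau$, and assign it to a class attaining the minimum. Since $p^{5\varepsilon}\le2^{-5\varepsilon}<1-3\varepsilon$, Lemma 8 with $y=1$ applies to every feasible set $S$. It gives a class with $\beta_S(\tau)<c_\tau$. Hence $\omega(S)\le1$, and $\omega([n])\le\mathrm{OPT}$.

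(a) Keep at most one open bin per class. Put each arriving job into the bin of its class, and close that bin as soon as $\beta_S(\tau)\ge c_\tau$. Closed bins have weight at least 1, so at most $\mathrm{OPT}+2/\varepsilon$ bins are used. Every bin satisfies
$$\beta_S(\tau)+\tau\le c_\tau+\varepsilon^3+\tau=1+4\varepsilon+\varepsilon^3+5\varepsilon\tau\le1+10\varepsilon .$$
Now apply (6) with exponent 1.

(b) Take a class $\tau_0\in[1/4,1/4+\varepsilon]$. Then $c_{\tau_0}\ge3/4$ and $LX_j/\tau_0\le0.4$. The inequality $e^z\le1+z+z^2$ gives $\beta_j(\tau_0)\le1.4\,\mathbb EX_j$. So $\omega_j<2\,\mathbb EX_j$ whenever $\mathbb EX_j>0$. Since $\beta_j\ge\mathbb EX_j$, the class of such a job has $c_\tau>1/2$. Assign identically zero jobs to $\tau_0$.

Now close bins at $c_\tau-10\varepsilon$ instead. Every bin is then feasible by (6). Closed bins have weight at least $1-20\varepsilon\ge1/(1+30\varepsilon)$. ∎

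## 4. Proof of Theorem 2

We show that every feasible bin has a linear certificate from a finite list whose length does not depend on $p$.

Let $1/\varepsilon$ be a sufficiently large integer. We obtain capacity $1+12\varepsilon$ and overflow probability $p^{1-6\varepsilon}$, which suffices after rescaling. Replace each $X_j$ by $\min(X_j,2)$. This changes none of the relevant overflow events. Put
$$\delta=\varepsilon^3,\qquad\gamma=\varepsilon\delta,\qquad h=3/\gamma,\qquad J=\{\delta(1+\varepsilon)^i:i=0,1,\dots\}\cap[0,2],$$
$$\xi=\frac{\varepsilon}{h|J|},\qquad d=|J|+2/\varepsilon .$$
Since $|J|=O(\varepsilon^{-1}\log\varepsilon^{-1})$, we may assume $2d\delta\le\varepsilon$. Let $Y_j=\min(X_j,\delta)$, and define $\beta_j$ as in Section 3.

We may also assume that $p$ is below any chosen constant $p_0(\varepsilon)>0$. For $p_0\le p\le1/2$, the difference $p^{1-\varepsilon}-p$ is bounded below by a positive constant. That case follows from the theorem of Li and Yuan stated in Section 1.

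### 4.1 Templates

A *template* consists of:

- at most $h|J|$ *seats* $v$, each with a function $\rho_v:\xi\mathbb Z\cap[0,2]\to\xi\mathbb Z\cap[0,1]$ satisfying $\rho_v(0)=0$;
- a function $\kappa:J\to\xi\mathbb Z\cap[0,1]$;
- for each $y\in\varepsilon\mathbb Z\cap[0,2]$, numbers $u_y\in\varepsilon\mathbb Z\cap[0,1]$ and $\tau_y\in\varepsilon\mathbb Z\cap(0,3/\varepsilon]$, with $u_0=0$.

Job $j$ *may take* seat $v$ if $\Pr[X_j\ge x]\le p^{\rho_v(x)}$ for all $x$ in the domain of $\rho_v$. A set *obeys* the template if some of its jobs can take distinct seats so that the remaining jobs, called the *pool* $T$, satisfy
$$\sum_{j\in T}\Pr[X_j\ge s]\le p^{\kappa(s)}\qquad(s\in J), \tag{7}$$
$$\beta_T(\tau_y)+u_y\tau_y\le y+3\varepsilon\qquad(\text{whenever }u_y>0). \tag{8}$$
These are at most $d$ linear constraints. The set *nearly obeys* the template if this holds with the right side of (7) multiplied by $2d+2$, and with $y+5\varepsilon$ on the right side of (8).

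A *scenario* consists of a grid value $x_v$ for each seat, a grid value $y$, and a list $s_1,\dots,s_r\in J$ with $0\le r\le2/\delta$. Its *size* and *rate* are, respectively,
$$\sum_vx_v+y+\sum_\ell s_\ell\qquad\text{and}\qquad\sum_v\rho_v(x_v)+u_y+\sum_\ell\kappa(s_\ell).$$
A template is *safe* if every scenario of size at least $1+3\varepsilon$ has rate at least $1-5\varepsilon$. The numbers of templates and scenarios are bounded in terms of $\varepsilon$ alone.

**Lemma 9.** If $S$ nearly obeys a safe template, then $\Pr[X(S)>1+12\varepsilon]\le p^{1-6\varepsilon}$.

*Proof.* For a pool job, let $Z_j=X_j\mathbf 1[X_j\ge\delta]$, and let $Y_j'$ be an independent copy of $Y_j$. The tail $\Pr[X_j\ge x]$ equals that of $Y_j'$ for $x\le\delta$, and that of $Z_j$ for $x>\delta$. So $Y_j'+Z_j$ stochastically dominates $X_j$, and we may substitute it for $X_j$.

Map each outcome to a scenario as follows.

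- Round each seated job down to a multiple $x_v$ of $\xi$. Empty seats get $x_v=0$.
- Let $y$ be the largest grid value with $y+5\varepsilon\le Y'(T)$, or $0$ if there is none.
- List the nonzero $Z_j$, rounded down to $J$, keeping only the first $2/\delta$.

Suppose the total load exceeds $1+12\varepsilon$. If $y=2$ or the list was truncated, the scenario has size at least 2. Otherwise its size is at least $(1+12\varepsilon)/(1+\varepsilon)-7\varepsilon\ge1+3\varepsilon$. In either case its rate is at least $1-5\varepsilon$.

By independence, (6), and a union bound over the distinct jobs producing the list, any one such scenario arises with probability at most
$$\prod_vp^{\rho_v(x_v)}\cdot p^{u_y}\cdot\prod_\ell(2d+2)p^{\kappa(s_\ell)}\le(2d+2)^{2/\delta}p^{1-5\varepsilon}.$$
Summing over scenarios gives $O_\varepsilon(p^{1-5\varepsilon})$. This is at most $p^{1-6\varepsilon}$ when $p_0$ is small enough. ∎

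**Lemma 10.** Every feasible set $S$ obeys a safe template.

*Proof.* For each $s\in J$, mark the $h$ jobs of $S$ with the largest $\Pr[X_j\ge s]$, or all jobs if there are fewer. Let $H$ be the set of marked jobs, and put
$$T=S\setminus H,\qquad Q_s=\sum_{j\in T}\Pr[X_j\ge s],\qquad F(x)=\Pr[X(S)\ge x].$$

*Step 1: adding one large value.* We claim that, for $0\le x\le1$ and $s\in J$,
$$F(x+s-\gamma)\ge\tfrac\delta8\min(1,Q_s)F(x). \tag{9}$$
This is clear if $F(3)\ge F(x)/2$. Otherwise the event $B=\{x\le X(S)<3\}$ has probability at least $F(x)/2$.

On $B$, fewer than $h$ jobs have $X_j\ge\gamma$. By the marking rule, the numbers $\Pr[X_j\ge s]$ of the other jobs of $S$ sum to at least $Q_s$. Define
$$E_j=\{X_j\ge s,\ \ x-\gamma\le X(S\setminus\{j\})<3\}.$$
By independence,
$$Q_s\Pr[B]\le\sum_{j\in S}\Pr[X_j\ge s]\Pr[B,\ X_j<\gamma]\le\sum_{j\in S}\Pr[E_j].$$
Each $E_j$ implies $X(S)\ge x+s-\gamma$, and at most $1+3/\delta\le4/\delta$ of these events occur together. So the last sum is at most $(4/\delta)F(x+s-\gamma)$. This proves (9).

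Assume $p_0^\varepsilon\le(\delta/8)^{2/\delta}$. Suppose that $x\ge0$, $r\le2/\delta$, and $x+\sum_{\ell\le r}(s_\ell-\gamma)>1$. Apply (9) repeatedly until the argument of $F$ exceeds 1. Feasibility gives
$$p\ge p^\varepsilon F(x)\prod_\ell\min(1,Q_{s_\ell}). \tag{10}$$
Taking $x=0$ and $2/\delta$ copies of $s$ shows that $Q_s<1$.

*Step 2: the template.* For $q\in[0,1]$, let $\langle q\rangle$ be the largest $u\in\xi\mathbb Z\cap[0,1]$ with $q\le p^u$. If $\langle q\rangle<1$, then $q>p^{\langle q\rangle+\xi}$.

Give each $j\in H$ a seat with $\rho_j(x)=\langle\Pr[X_j\ge x]\rangle$, and put $\kappa(s)=\langle Q_s\rangle$.

Let $u_y$ be the largest $u\in\varepsilon\mathbb Z\cap[0,1]$ with $\Pr[Y(T)\ge y]\le p^{u+\varepsilon}$, or $0$ if there is none. If $u_y<1$, then $\Pr[Y(T)\ge y]>p^{u_y+2\varepsilon}$.

If $u_y>0$, Lemma 8 applies because $p^\varepsilon<1-3\varepsilon$. It supplies $\tau_y$ satisfying (8), and (8) forces $\tau_y\le3/\varepsilon$. If $u_y=0$, set $\tau_y=\varepsilon$. Then $S$ obeys this template.

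*Step 3: safety.* Suppose a scenario has size at least $1+3\varepsilon$ and rate $\varrho<1-5\varepsilon$. Every term of its rate is then below 1. Since $r\gamma\le2\varepsilon$, inequality (10) applies with $x=\sum_{j\in H}x_j+y$. By independence,
$$p\ge p^\varepsilon\prod_{j\in H}\Pr[X_j\ge x_j]\cdot\Pr[Y(T)\ge y]\cdot\prod_\ell Q_{s_\ell}\ \ge\ p^{\varrho+3\varepsilon+(|H|+r)\xi}.$$
Both $|H|\xi$ and $r\xi$ are at most $\varepsilon$. So $p\ge p^{\varrho+5\varepsilon}>p$, a contradiction. ∎

### 4.2 The algorithm

For $m=1,\dots,n$, enumerate all multisets of $m$ safe templates. There are $n^{O_\varepsilon(1)}$ of them. For each, write an LP that assigns jobs fractionally to the seats and pools of $m$ bins with these templates:

- Each job is assigned to total extent 1.
- Each seat receives total extent at most 1, from jobs that may take it.
- Each pool satisfies (7) and (8), and receives only jobs that individually satisfy (7).

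To make the LP rational, round $p^{\kappa(s)}$ up by a factor of at most 2. Round each $\beta_j(\tau_y)$ down by at most $\varepsilon/n$, keeping it nonnegative. By Lemma 10, the first feasible LP has $m\le\mathrm{OPT}$.

Round this LP by repeating three steps:

1. Move to a vertex of the LP in the unfrozen variables.
2. Freeze all variables equal to 0 or 1.
3. Delete the constraints of each pool with at most $2d$ unfrozen variables.

Every round freezes a variable or deletes a constraint. Suppose not, and let $z>0$ be the number of unfrozen variables, all strictly fractional. A tight job or seat constraint containing one of them contains at least two. Each remaining pool has at most $d$ constraints and more than $2d$ unfrozen variables. So there are at most $z/2$ nontrivial job constraints, and at most $z/2$ nontrivial tight seat and pool constraints.

A vertex needs $z$ independent tight constraints, so both bounds are equalities. This forces every unfrozen variable to lie in a tight seat constraint. But then the job rows and the seat rows have the same sum, contradicting independence.

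The process thus ends with an integral assignment. After its constraints are deleted, a pool receives at most $2d$ jobs beyond those already frozen into it. Hence (7) holds within a factor $2d+2$, and (8) within an additive $2d\delta+\varepsilon\le2\varepsilon$. Every bin nearly obeys a safe template, and Lemma 9 completes the proof. ∎

## 5. Proof of Theorem 4

### Part (a)

The following form of 3-Partition is NP-complete: given $3q$ integers $v_i$ with sum zero, split them into $q$ triples of sum zero.

Take an integer $M\ge1$, and scale the $v_i$ so that $|v_i|\le1/(60M^2)$. For each $z\in\{\ell/(2M):1\le\ell\le M\}$, make a copy of the instance with jobs
$$(a,b)=\big((1-z)/3+v_i,\ z^2/3\big).$$
Single jobs are feasible. For three jobs, the left side of (1) equals
$$1+\Big(\sqrt{\overline{z^2}}-\bar z\Big)+\sum v_i ,$$
where bars denote averages over the three jobs.

If their values of $z$ are not all equal, the bracket is at least $\overline{z^2}-\bar z^2\ge1/(18M^2)$, and the triple is infeasible. A triple within one copy is feasible exactly when $\sum v_i\le0$. Four jobs never fit, since any three use at least $19/20$ and the fourth adds at least $3/20$.

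A yes-instance therefore has $\mathrm{OPT}=Mq$. In a no-instance, at most $M(q-1)$ bins hold three jobs, so $\mathrm{OPT}\ge Mq+M/2$. For $M$ a sufficiently large polynomial in $q$, an additive error $O((Mq)^{1-\delta})$ is below $M/2$ and distinguishes the two cases. ∎

### Parts (b)–(d)

A *$d$-representation* of a graph on $[n]$ consists of numbers $u_{ik},v_{ik}\in\{0,\frac1{n+1},\dots,\frac n{n+1}\}$, for $i\in[n]$ and $k\in[d]$. We require that distinct $i,j$ are adjacent exactly when $u_{ik}>v_{jk}$ or $u_{jk}>v_{ik}$ for some $k$.

**Lemma 11.** Given a $d$-representation, put $\varepsilon=1/(20d)$. In polynomial time one can construct two instances, each with one job per vertex, in which every independent set is feasible. Every set $S$ containing an edge satisfies

- $\Pr[X(S)>1]>p^{1-\varepsilon}$ in the first instance;
- $\Pr[X(S)>1+\varepsilon]>2p$ in the second instance.

*Proof.* Put $\sigma=1/(10d)$, $B=3d+1$, $N=(2dn)^3$ and $q=(3N)^{-(n+1)}$. Job $i$ has a *high* and a *low* value for each $k\in[d]$, as in the table. With the remaining probability it is zero.

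| | First instance | Second instance |
|---|---|---|
| high value $k$ | $\frac12+\sigma(k+u_{ik})$ | $\frac12+\sigma(k+1)$ |
| its probability | $q^{B+k}$ | $q^{B+k-u_{ik}}$ |
| low value $k$ | $\frac12-\sigma(k+v_{ik})$ | $\frac12-\sigma k$ |
| its probability | $q^{B-k}$ | $q^{B-k+v_{ik}}$ |
| $p$ | $Nq^{2B+1}$ | $Nq^{2B}$ |

All these numbers are rational and have polynomial length. Nonzero values lie in $[0.3,0.7]$. An overflow therefore requires one of four kinds of events:

1. Three jobs take specified nonzero values.
2. Two jobs take specified high values.
3. One job takes high value $k$ and another takes low value $\ell<k$.
4. Job $i$ takes high value $k$, job $j$ takes low value $k$, and these sum to more than 1.

There are at most $N$ such events. Each event of the first three kinds has probability at most $q^{2B+1}$ in the first instance, and at most $q^{2B}$ in the second.

In an independent set, $u_{ik}\le v_{jk}$ for all distinct $i,j$. Events of the fourth kind are then impossible in the first instance, and have probability at most $q^{2B}$ in the second. So independent sets are feasible.

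If $S$ contains an edge, then $u_{ik}>v_{jk}$ for some $k$ and distinct $i,j\in S$. Consider the corresponding event of the fourth kind. In the first instance it causes overflow and has probability $q^{2B}$. This exceeds $p^{1-\varepsilon}$, because $p\le q^{2B+1/2}$ and $\varepsilon<1/(4B+1)$. In the second instance it gives load at least $1+\sigma>1+\varepsilon$, with probability at least $q^{2B-1/(n+1)}=3p$. ∎

In both instances, OPT is the chromatic number, and every packing meeting the corresponding relaxed constraint is a proper colouring. Below we specify representations by their numerators in $\{0,\dots,n\}$.

For (b), every graph has an $n$-representation. Let $u_{ik}=1$ if $i=k$, and 0 otherwise. Let $v_{jk}=0$ if $j$ and $k$ are adjacent, and 1 otherwise. Approximating the chromatic number within $n^{1-\delta}$ is NP-hard [10], which proves (b).

For (c) and (d), we use the fact that the vertex cover number of cubic graphs is NP-hard to approximate within some constant factor greater than 1 [11]. Subdivide every edge twice. This raises the vertex cover number by exactly the original number of edges, which is at most three times the original vertex cover number. So a constant gap persists. Taking disjoint copies absorbs any additive constant.

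Let $G$ be the subdivided graph. Form a *conflict graph* whose vertices are the edges of $G$, two being adjacent when they are disjoint. Since $G$ is triangle-free, the independent sets of the conflict graph are the stars of $G$. Its chromatic number is therefore the vertex cover number of $G$.

It remains to give the conflict graph a 20-representation. We use the colouring idea of Chandran, Francis and Sivadasan [12]. Each edge of $G$ meets at most three others, so at most nine others lie within distance two of it in the line graph. Greedy colouring thus splits the edges into ten classes such that every edge meets at most one member of each class, counting itself.

Number the edges $1,\dots,n$. For each class, define one coordinate as follows:

- $u_i$ is the number of edge $i$ if $i$ belongs to the class, and 0 otherwise.
- $v_j$ is the number of the class member that meets $j$, and 0 if there is none.

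Define a second coordinate in the same way with the numbering reversed.

If $u_i>v_j$ in some coordinate, then $i$ belongs to that class and does not meet $j$. Conversely, if $i$ and $j$ are disjoint, then $u_i>v_j$ in one of the two coordinates of the class of $i$. Lemma 11 with $d=20$ now proves (c) and (d). ∎

## 6. Remaining questions

The offline algorithms are polynomial for fixed $\varepsilon$, but their exponents are far too large for practice. We do not know whether Theorem 1 can be achieved in time $f(\varepsilon)\,n^{O(1)}$. We also leave open the best online ratio for SMBP with jobs of unrestricted size, and whether one relaxation alone permits a constant ratio for arbitrary distributions and arbitrary $p$.
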